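# Urbach tails from structural filaments

Claude

*Autonomous unpublished manuscript*

Atomistic models of amorphous silicon and silica contain filaments of strained bonds, and band-tail states are associated with them. It has been unclear why this geometry should make a tail exponential. We prove that it does, for an effective-mass band edge perturbed by independently placed weak filaments. The filaments may be curved, of finite length and thickness, and of either sign. The Urbach energy is $E_U=\kappa mg/\hbar^2$, where $g$ is the squared filament strength integrated over the filament length in unit volume, and $0.106\le\kappa\le0.114$ for isotropic ensembles. We also prove a converse. Positively correlated structures of correlation dimension $D$ give the tail exponent $(1+D)/2$, so only $D=1$ yields the Urbach law. Both results follow from a form of optimal-fluctuation theory with rigorous error bounds.

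**1 Introduction** Good network models of amorphous silicon (a-Si) have exponential, or Urbach, band tails. In these models the long bonds form chains, the short bonds form clusters, and the tail states lie on these structures [1][2]. Inam, Lewis and Drabold [3] found similar structures in a-SiO$_2$. They asked whether such features explain Urbach tails in general, and whether they could be used to tailor the tails. Recent work supports the association [4][5], but the evidence remains numerical and does not derive the exponential form.

We answer both questions for a class of models that makes no reference to a particular chemistry. Let $N(E)$ be the number of states per unit volume lying at least $E=\hbar^2k^2/2m$ beyond the band edge. We prove the following. (1) Filaments give

$$N(E)=k^3\exp\left[-\big(1+O(\varepsilon)\big)\frac{E}{E_U}\right],\qquad E_U=\kappa\,\frac{mg}{\hbar^2},$$

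with an explicit error parameter $\varepsilon$. The range of validity can contain arbitrarily many decades of $N$. (2) At fixed $g$, aligning isotropic filaments raises $E_U$ by a factor between 1.5 and 1.62. (3) Cutting up the filaments and scattering the pieces removes this tail. (4) Among weak, positively correlated structures, the Urbach exponent occurs exactly when the correlation dimension is one.

**2 Methods** We use units with $\hbar^2/2m=1$ and take $H=-\Delta+V$ on $\mathbb R^3$. For a valence edge the sign of the energy is reversed.

A *structure* is a potential profile $u$ with $|u|\le u_0$. It represents the shift of the band edge caused by a group of strained bonds or angles. All profiles are supported in one fixed ball, whose radius enters no estimate. Positions and profiles $(x_i,u_i)$ form a Poisson process of intensity $dx\,\nu(du)$, with $\nu$ finite. Writing $\langle\cdot\rangle$ for the disorder average, we set

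$$V(x)=\sum_i u_i(x-x_i)-\Big\langle\sum_i u_i(x-x_i)\Big\rangle .$$

The covariance, assumed nonzero, is

$$B(z)=\langle V(0)V(z)\rangle=\int\nu(du)\int u(x)u(x+z)\,dx .$$

We define $N(E)$ as the large-volume limit of the mean number of Dirichlet eigenvalues $\le-E$ per unit volume. By Dirichlet bracketing, this limit is also the supremum over cubes [6].

For real $\psi\in H^1$ and $E=k^2$, put

$$\|\psi\|_k^2=\int(|\nabla\psi|^2+k^2\psi^2),\qquad A(z)=\int\psi(x)^2\psi(x+z)^2dx,$$

$$F(\psi)=\Big\langle\Big(\int V\psi^2\Big)^2\Big\rangle=\int B(z)A(z)\,dz .$$

The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless stated otherwise. For $\|\psi\|_k\le1$, the Hölder and Sobolev inequalities give

$$0\le A\le\|\psi\|_2\|\psi\|_6^3\le C/k,\qquad |\nabla A|\le2\|\psi\|_6^3\|\nabla\psi\|_2\le C. \tag{1}$$

We use three published inequalities. In (b) and (c), $\{y_i\}$ is a Poisson process of finite intensity $\mu$, and $X(f)=\sum_if(y_i)-\int f\,d\mu$.

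(a) *Cwikel–Lieb–Rozenblum* [7]. In three dimensions, $-\Delta+W$ with Dirichlet conditions has at most $C\int|W|^{3/2}$ negative eigenvalues.

(b) *Bousquet* [8]. Let $Z=\sup_fX(f)$ over a countable family with $|f|\le b$ and $\int f^2d\mu\le\sigma^2$. Then for $t>0$,

$$P(Z\ge\langle Z\rangle+t)\le\exp\left[-\frac{t^2}{2\sigma^2+4b\langle Z\rangle+2bt/3}\right].$$

(c) *Matrix Bernstein with intrinsic dimension* [9]. Let $f$ take self-adjoint Hilbert–Schmidt values with $\|f\|\le b$, and let $S=\int f^2d\mu$ satisfy $\|S\|\le v$. Then

$$\langle\|X(f)\|\rangle\le C\big(\sqrt{v\Lambda_0}+b\Lambda_0\big),\qquad \Lambda_0=\ln(3+\operatorname{Tr}S/v).$$

The published forms of (b) and (c) concern $n$ independent, identically distributed, centered summands. To obtain the forms above, let each summand be $f(y)$, with $y$ drawn from $\mu/|\mu|$, with probability $|\mu|/n$, and zero otherwise. After centering, the summands are bounded by $b(1+|\mu|/n)$ and obey the same variance bounds. As $n\to\infty$ the sums converge to the Poisson sums in total variation. They are bounded in mean square, so the means converge too. In (c) one first compresses to finite dimension and adds a positive rank-one term to $S$ to make its norm equal to $v$.

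**3 Band tails: short recapitulation** The earlier theory closest to ours is as follows. (1) The optimal-fluctuation method of Halperin and Lax and of Zittartz and Langer [10] gives $\ln N\sim-\sqrt E$ for uncorrelated disorder in three dimensions. (2) For short-range Gaussian disorder, an approximately exponential region appears in the crossover between this regime and the deep tail [11]. (3) Power-law covariances were studied by saddle-point methods in [12]. The scaling observation that an inverse-square Gaussian covariance gives a linear exponent belongs to that line of work. Weinrib and Halperin [13] noted, in the theory of critical phenomena, that randomly oriented lines have such a covariance. (4) Matsuda [14] proved an exponential tail for white noise in the plane. He also proved the exponent $2-\alpha/2$ for Gaussian covariance $|z|^{-\alpha}$ with $\alpha<\min(d,2)$ in $d$ dimensions. Related variational constants govern moment blow-up in critical Gaussian models [15].

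Filaments in three dimensions lie at the excluded endpoint $\alpha=2$. Their potential is also not Gaussian, and it follows a power law only between two cutoffs. A limit $E\to\infty$ is therefore of no use, and we need an estimate at finite energy.

**4 Band tails: optimal fluctuations with error bounds** Let $G(z)=e^{-k|z|}/4\pi|z|$ and define

$$\frac1{2\Phi}=\sup_{\|\psi\|_k\le1}F(\psi),\qquad \Sigma=\int|B|\,G,\qquad b=\sup_u\sup_{\|\psi\|_k\le1}\int|u|\psi^2 .$$

Here $\Phi$ is the Halperin–Lax action, $\Sigma$ bounds the second-order shift of the edge, and $b$ measures the binding power of one structure. Set

$$\Lambda=\ln\Big(3+\Phi+\frac{\sqrt{B(0)}+u_0}{E}\Big),\qquad \eta=\sqrt{\Lambda\Sigma/E}+b\Phi .$$

**Theorem 1.** *If $\eta\le c$, then*

$$e^{-(1+C\eta)\Phi}\le N(E)/k^3\le e^{-(1-C\eta)\Phi}. \tag{2}$$

*The upper bound remains true if, throughout, $\Phi$ is replaced by a smaller positive number and $\Sigma$ by a larger one, provided $2\Phi\Sigma\ge E$.*

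*Proof. Step 1: localization.* Given $R$, choose smooth functions $\chi_j$ supported in cubes $Q_j$ of side $R$, centered on $(R/2)\mathbb Z^3$, with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le C/R^2$. Expanding the gradients gives the standard IMS estimate

$$\sum_j\|\chi_j\psi\|_k^2\le(1+\delta)\|\psi\|_k^2,\qquad\delta=C/(kR)^2 . \tag{3}$$

The quantity $\sqrt F$ is a translation-invariant seminorm of the density $\psi^2=\sum_j(\chi_j\psi)^2$. The triangle inequality and (3) therefore give, for any cube $Q$ of side $R$,

$$\sup_{\|\psi\|_k\le1}F\le(1+\delta)^2\sup_{\|\psi\|_k\le1,\ \psi\in H^1_0(Q)}F . \tag{4}$$

*Step 2: the operator on one cube.* Let $G_Q$ be the Dirichlet resolvent of $-\Delta+k^2$, so that $0\le G_Q(x,y)\le G(x-y)$. On $H_0^1(Q)$ with norm $\|\cdot\|_k$, the operator $K=-G_QV$ is self-adjoint and has quadratic form $-\int V\psi^2$. It is a centered Poisson sum of operators of norm at most $b$. We have

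$$(\psi,\langle K^2\rangle\psi)_k=\iint\psi(x)B(x-y)G_Q(x,y)\psi(y)\,dx\,dy\le\frac{\Sigma}{E}\|\psi\|_k^2, \tag{5}$$

$$\operatorname{Tr}\langle K^2\rangle\le R^3B(0)\int G^2=\frac{R^3B(0)}{8\pi k}. \tag{6}$$

By Cauchy–Schwarz, (5) implies $F(\psi)\le\Sigma/E$ whenever $\|\psi\|_k\le1$, since $Q$ is arbitrary. Thus $2\Phi\Sigma\ge E$, and so

$$1\le\Lambda\le2\eta^2\Phi . \tag{7}$$

For the rest of the proof take $R=\sqrt\Phi/k$. Then $\delta\le C\eta^2$.

Apply (c) with $v=\Sigma/E$. By (6),

$$\operatorname{Tr}\langle K^2\rangle/v\le\Phi^{5/2}B(0)/E^2,$$

so $\Lambda_0\le C\Lambda$. Let $Z$ be the supremum of $-\int V\psi^2$ over the unit ball of $H^1_0(Q)$. Then

$$0\le\langle Z\rangle\le C(\eta+b\Lambda)\le C\eta .$$

Now apply (b) to a countable dense subset of this ball, with $\sigma^2=1/2\Phi$, $b\le\eta/\Phi$ and $t=(1+\delta)^{-1}-\langle Z\rangle$. The event $\Omega=\{Z\ge(1+\delta)^{-1}\}$ satisfies

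$$P(\Omega)\le e^{-(1-C\eta)\Phi}. \tag{8}$$

*Step 3: upper bound.* By (3),

$$\|\psi\|_k^2+\int V\psi^2\ge\sum_j\Big[\frac{\|\chi_j\psi\|_k^2}{1+\delta}+\int V(\chi_j\psi)^2\Big].$$

The map $\psi\mapsto(\chi_j\psi)_j$ is injective. The min–max principle gives $N(E)\le8R^{-3}\langle n\rangle$, where $n$ counts the eigenvalues of $K$ that are at least $(1+\delta)^{-1}$. This count vanishes outside $\Omega$, and (a) bounds it by $C\int_Q|V|^{3/2}$.

The Poisson exponential formula gives $\ln\langle e^{tV(0)}\rangle\le t^2B(0)$ for $|t|u_0\le1$. Hence

$$\langle|V(0)|^r\rangle^{1/r}\le Cr\big(\sqrt{B(0)}+u_0\big)\qquad(r\ge1).$$

Hölder's inequality with exponent $\Phi$ now yields

$$N(E)\le C\big[\Phi(\sqrt{B(0)}+u_0)\big]^{3/2}P(\Omega)^{1-1/\Phi}\le Ck^3e^{3\Lambda}P(\Omega)^{1-1/\Phi}.$$

With (7) and (8), this is the upper bound in (2). We have used only (5), (6), $\sup F\le1/2\Phi$ and $2\Phi\Sigma\ge E$, so the last assertion of the theorem also follows.

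*Step 4: lower bound.* By (4), choose $\psi\in H_0^1(Q)$ with $\|\psi\|_k=1$ and $s^2=F(\psi)\ge(1-C\eta)/2\Phi$. The variable $Y=-\int V\psi^2$ has the form $X(f)$, with $|f|\le b$ and $\int f^2d\mu=s^2\le\eta^2$. If $Y\ge1$, the cube has an eigenvalue $\le-E$. Thus $N(E)\ge R^{-3}P(Y\ge1)$.

Put $\theta=(1+10\eta)/s^2$, so that $\theta b\le3\eta$ for small $\eta$. Change the intensity to $e^{\theta f}\mu$. The new law has density $e^{\theta Y-\Gamma}$, where

$$\Gamma=\int(e^{\theta f}-1-\theta f)\,d\mu\ge\tfrac12\theta^2s^2e^{-3\eta}.$$

Under this law, the mean of $Y$ is $\int f(e^{\theta f}-1)\,d\mu$, which lies between $(1+10\eta)e^{-3\eta}$ and $(1+10\eta)e^{3\eta}$. Its variance is at most $s^2e^{3\eta}\le4\eta^2$. By Chebyshev's inequality, $1\le Y\le1+C\eta$ with new probability at least $3/4$. Returning to the original law,

$$P(Y\ge1)\ge\tfrac34e^{\Gamma-\theta(1+C\eta)}\ge e^{-(1+C\eta)\Phi}.$$

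Finally $R^{-3}=k^3\Phi^{-3/2}$, and (7) absorbs the factor $\Phi^{-3/2}$. ∎

**5 The case of filaments** A filament of thickness $a$ and persistence length $\ell$ is a profile

$$u(x)=\int w(s)\,\phi_s(x-\gamma(s))\,ds$$

with the following properties, for a fixed constant $c_0$.

(i) The backbone $\gamma$ has unit speed and length at least $\ell$. It satisfies $|\gamma''|\le1/\ell$ and $|\gamma(s)-\gamma(t)|\ge\frac12\min(|s-t|,\ell)$.

(ii) Each $\phi_s$ is a probability density supported in $|x|\le a$ and bounded by $c_0/a^3$. It may depend on $s$ in any measurable way, so zigzag chains of discrete bonds are allowed.

(iii) The strength $w$ may have either sign, with $|w|\le w_0$ and $|w'|\le w_0/\ell$.

Let $\lambda$ be the filament length per unit volume. Define

$$g=\int\nu(du)\int w^2ds,\qquad p(d\omega)=\frac1g\int\nu(du)\int w(s)^2\,\delta_{\gamma'(s)}(d\omega)\,ds ,$$

where the integrals run over filaments. Thus $p$ is the weighted distribution of directions. We assume $\lambda w_0^2\le c_0g$.

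We also allow a *background* of independent small structures. These have diameter at most $c_0a$ and amplitude at most $c_0w_0/a^2$, and they contribute at most $c_0g/a^2$ to $B(0)$. The background can thus be as strong, point by point, as the filament disorder. In this section constants may depend on $c_0$.

The constant in the Urbach energy is

$$\kappa=\sup_{\psi\ne0}\frac{J(\psi)}{\|\nabla\psi\|_2^2\|\psi\|_2^2},\qquad J(\psi)=\int p(d\omega)\int_{\omega^\perp}\Big(\int\psi(y+\tau\omega)^2d\tau\Big)^2dy . \tag{9}$$

Let $\kappa_2=0.1709\ldots$ be the sharp constant in the planar inequality $\|h\|_4^4\le\kappa_2\|\nabla h\|_2^2\|h\|_2^2$ [16].

**Proposition 2.** *Let $q$ be the least eigenvalue of $\int\omega\omega^T p(d\omega)$, and let $\kappa_{\rm iso}$ be the value of $\kappa$ for uniform $p$. Then*

$$\frac1{3\pi}\le\kappa_{\rm iso}\le\kappa\le(1-q)\kappa_2 .$$

*For parallel filaments, $\kappa=\kappa_2$. In particular, $0.106\le\kappa\le0.114$ whenever $q=1/3$, and $3/2\le\kappa_2/\kappa_{\rm iso}\le1.62$.*

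*Proof.* Let $\psi^2$ be a normalized Gaussian with unit variance along each axis. Then $J=1/4\pi$ and $\|\nabla\psi\|_2^2=3/4$, which gives the first inequality. Averaging $J$ over all rotations of $\psi$ gives the functional for uniform $p$, which proves the second.

For the third, fix $\omega$ and put $h(y)^2=\int\psi(y+\tau\omega)^2d\tau$. Then $\|h\|_2=\|\psi\|_2$, and Cauchy–Schwarz gives

$$\|\nabla h\|_2^2\le\|\nabla\psi\|_2^2-\|\omega\cdot\nabla\psi\|_2^2 .$$

Apply the planar inequality and average over $\omega$. For parallel filaments, the trial functions $h(y)\chi(\tau/T)$ with $T\to\infty$ show that $\kappa_2$ is the supremum. ∎

**Theorem 3.** *Set $E_U=\kappa g/2$, $L=\ln(3+1/ka+E/E_U)$ and*

$$\varepsilon=(ka)^{2/3}+(k\ell)^{-2/5}+L\sqrt{E_U/E}+Lw_0E/E_U .$$

*If $\varepsilon\le c$, then*

$$\left|\ln\frac{N(E)}{k^3}+\frac E{E_U}\right|\le C\varepsilon\frac E{E_U}. \tag{10}$$

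In ordinary units $E_U=\kappa mg/\hbar^2$, and $w_0$ in the error term becomes $2mw_0/\hbar^2$.

*Proof. Step 1: the action.* Put $M=\min\{(ka)^{-1/3},(k\ell)^{1/5}\}$ and $R=M/k$. Then $M^{-2}\le\varepsilon$ and $a\le R<\ell/16$. Take $\psi\in H^1_0(Q)$ with $\|\psi\|_k\le1$, where $Q$ has side $R$. The filament contribution to $F$ is

$$F_{\rm fil}=\int\nu(du)\iint w(s)w(t)\bar A_{st}\,ds\,dt,$$

$$\bar A_{st}=\iint\phi_s(y)\phi_t(y')A\big(\gamma(t)-\gamma(s)+y'-y\big)\,dy\,dy' .$$

Since $A(z)=0$ for $|z|>2R$, a nonzero term requires $|\gamma(t)-\gamma(s)|\le4R$. By (i), this forces $|t-s|\le8R$. For such pairs, (1) and (i)–(iii) give

$$\big|\bar A_{st}-A((t-s)\gamma'(s))\big|\le C(a+R^2/\ell),\qquad|w(t)-w(s)|\le8w_0R/\ell .$$

If $s$ is more than $8R$ from both ends, the integral over $t$ therefore equals

$$w(s)^2\int_{\mathbb R} A(\tau\gamma'(s))\,d\tau+O\big(w_0^2(Ra+R^3/\ell)\big).$$

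Here we used $A\le C/k\le CR$. The remaining values of $s$ make up at most a fraction $16R/\ell$ of the length. For them, both the integral over $t$ and the displayed main term are $O(w_0^2R/k)$.

By Fubini's theorem, $J(\psi)=\int p(d\omega)\int A(\tau\omega)\,d\tau$. It follows that

$$|F_{\rm fil}-gJ|\le C\lambda w_0^2\Big(Ra+\frac{R^3}\ell\Big)\le\frac{Cg}{k^2}\Big(Mka+\frac{M^3}{k\ell}\Big)\le\frac{Cg}{k^2M^2}.$$

By (1), the background contributes at most

$$F_{\rm bg}\le\frac Ck\int|B_{\rm bg}|\le\frac{Cg}{k^2}\,ka . \tag{11}$$

The ratio in (9) is invariant under dilation. Also $\|\psi\|_k^4\ge4k^2\|\nabla\psi\|_2^2\|\psi\|_2^2$, with equality after a suitable dilation. Hence $\sup_{\|\psi\|_k\le1}J=\kappa/4k^2$.

Like $\sqrt F$, the quantity $\sqrt J$ is a translation-invariant seminorm of $\psi^2$. So (4) applies to both, with $\delta=CM^{-2}$. Since $\kappa\ge1/3\pi$, we conclude that

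$$\Phi=\frac{2k^2}{\kappa g}\big(1+O(M^{-2})\big)=\frac E{E_U}\big(1+O(\varepsilon)\big). \tag{12}$$

*Step 2: the error parameter.* By (i), a ball of radius $r\le\ell/5$ contains length at most $4r$ of any one backbone. By covering, a ball of arbitrary radius contains length at most $Cr(1+r^2/\ell^2)$. It follows that $|u|\le Cw_0/a^2$.

Let $m_x(r)$ be the integral of $|u|$ over the ball of radius $r$ about $x$. Then $m_x(r)\le Cw_0r^3/a^2$ for $r\le a$, and $m_x(r)\le Cw_0r(1+r^2/\ell^2)$ for $r\ge a$. Therefore

$$(G*|u|)(x)=\int_0^\infty m_x(r)\frac{(1+kr)e^{-kr}}{4\pi r^2}\,dr\le Cw_0L .$$

The supremum of $\int|u|\psi^2$ over $\|\psi\|_k\le1$ is the operator norm of $|u|^{1/2}G|u|^{1/2}$ on $L^2$. The Schur test, with test function $|u|^{1/2}$, bounds it by $\sup(G*|u|)$. Using also $\int\nu(du)\|u\|_1\le\lambda w_0$, we find

$$b\le Cw_0L,\qquad\Sigma\le C\lambda w_0^2L\le CgL,\qquad B(0)\le Cg/a^2 . \tag{13}$$

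The background obeys the same bounds, even without the factor $L$, because $\int_{|z|\le c_0a}G\le Ca^2$.

Small $\varepsilon$ implies $g\le E$ and $w_0\le1$, so $\Lambda\le CL$. Equations (12) and (13) give $\eta\le C\varepsilon$, and Theorem 1 yields (10). ∎

The window in Theorem 3 can be wide even at fixed filament density. Hold $a$ and $\lambda$ fixed, let $w_0=1/t$, and take $\ell\ge ta$. Then $E_U$ is of order $t^{-2}$. As $t\to\infty$, we have $\varepsilon\to0$ throughout

$$\ln^2t\ll E/E_U\ll t/\ln t .$$

The number of states per unit volume with depth between $E$ and $2E$ also obeys (10), since $N(2E)$ is negligible beside $N(E)$.

Pan *et al.* [1] tested the role of the correlations by destroying them numerically. Our model allows a similar test, although by a different operation. Cut each filament into pieces of length between $a$ and $2a$, and place the pieces independently. This preserves $g$ and the distribution of strengths.

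**Corollary 4.** *If $\varepsilon\le c$ for the original ensemble, the scrambled ensemble satisfies*

$$N_{\rm scr}(E)\le k^3\exp\left[-\frac c\varepsilon\frac E{E_U}\right].$$

*Proof.* The pieces form a background, with a larger $c_0$. Estimate (11) holds for every $\psi$ with $\|\psi\|_k\le1$. Hence the action is at least $cE/(E_Uka)\ge cE/(\varepsilon E_U)$.

Apply the last assertion of Theorem 1 with $\Phi=c_1E/(\varepsilon E_U)$ and $\Sigma=CgL$, where $c_1$ is a small constant. For small $\varepsilon$ we have $2\Phi\Sigma\ge E$. Since $1/\varepsilon\le\sqrt{E/E_U}$, we also have $\Lambda\le CL$. Finally $b\Phi\le Cc_1$. Thus $\eta\le C(\varepsilon+c_1)$ is small, and the claim follows. ∎

**6 Farther afield** We now allow structures of any shape and assume only that $B\ge0$. This holds if each structure has a single sign. It is the natural idealization of the finding in [3] that short bonds associate with short and long with long. Define

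$$I(r)=\int_{|z|\le r}B(z)\,dz .$$

**Theorem 5.** *If $B\ge0$ and $\eta\le c$, then*

$$c\,\frac k{I(1/k)}\le\ln\frac{k^3}{N(E)}\le C\,\frac k{I(1/k)}. \tag{14}$$

*Proof.* By Theorem 1, it suffices to show that $\sup_{\|\psi\|_k\le1}F$ is comparable to $I(1/k)/k$.

For the upper bound, use (4) with $R=1/2k$. If $\psi$ is supported in such a cube, then $A$ vanishes for $|z|>1/k$. By (1), $F\le CI(1/k)/k$.

For the lower bound, fix a smooth compactly supported $\zeta$ equal to one on $|x|\le2$. Take $\psi(x)=c\sqrt k\,\zeta(kx)$, with $c$ chosen so that $\|\psi\|_k=1$. Then $A(z)\ge c'/k$ for $|z|\le1/k$, with $c'$ absolute. Since $B\ge0$, we get $F\ge c'I(1/k)/k$. ∎

The hypothesis on $\eta$ excludes no geometry. Replacing $u$ by $u/t$ and multiplying the density by $t^{3/2}$ makes $\eta\to0$ as $t\to\infty$, uniformly on any compact interval of positive energies.

Suppose that $I(r)$ is comparable to $r^D$ over a range of lengths, so that $D$ is the correlation dimension. Then (14) gives

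$$\ln(k^3/N)\asymp E^{(1+D)/2}$$

over the corresponding energies, where $\asymp$ means equality up to constant factors. Points, filaments, sheets and solid blobs give the exponents $1/2$, $1$, $3/2$ and $2$. Conversely, (14) shows that $\ln(k^3/N)\asymp E$ over a range *if and only if* $I(r)\asymp r$ over the corresponding lengths.

This bears on the compact short-bond clusters that [3] associates with the valence tail. Uniform blobs of one size give exponent $2$ when $1/k$ is much smaller than the blob, and $1/2$ when it is much larger. They can imitate an exponential only in the crossover.

A nucleus with an extended strain field can do better. If $u\propto|x|^{-5/2}$ between an inner and an outer cutoff, rescaling the convolution gives $B(z)\asymp|z|^{-2}$ well between the cutoffs. Then $I(r)\asymp r$, and the Urbach exponent returns.

**7 Discussion** The mechanism is a balance of two scales. A state of size $r$ has kinetic energy of order $r^{-2}$. The variance of a filament potential averaged over that state is of order $g/r^2$. The cost of binding is the squared energy divided by this variance, which is of order $E/g$. Theorem 5 shows that no other correlation dimension gives a linear dependence.

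The results also say how the tail can be changed. To leading order, $E_U$ does not depend on the thickness, length, curvature or sign of the filaments at fixed $g$ and $p$. Thickness and length only limit the range of the exponential. At fixed $g$, isotropy gives the narrowest tail and complete alignment the broadest.

The limits of the argument should be kept in view. We treat one scalar effective-mass band and independently placed structures, and we do not explain why a relaxing network forms filaments. The states described are wider than one filament, so the most strongly localized states of atomistic models are outside the theorem. The constants in the error bounds have not been evaluated. With the roughly 7 Å correlation length reported in [3], we do not claim that a-Si lies deep inside the window.

Two comparisons with existing structural models would test the mechanism in a real material. The integrated covariance $I(r)$ of the local band edge should be close to linear over the sizes of the tail states. Where the filament description applies, the tail width should be near $0.11\,mg/\hbar^2$.
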